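\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{op}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\rSYT}{rSYT}

\title{Counting Realizable Tableaux by Their Row and Column Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rectangular standard Young tableau is realizable if it records the order of the sums $x_i+y_j$ for two increasing vectors $x$ and $y$. Araujo, Black, Burcroff, Gao, Krueger, and McDonough bounded the number of such tableaux by counting regions of a hyperplane arrangement, and deduced that there are $n^{4n+o(n)}$ of shape $n\times n$. We give a simpler proof of their theorem. A realizable tableau is determined by its row and column sums, and these can be counted by stars and bars. The resulting bound is also sharper. We then give a short proof, without Warren's theorem, of their estimate $n^{5n+o(n)}$ for realizable staircase tableaux.
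\end{abstract}

\maketitle

\section{Introduction}

Mallows and Vanderbei \cite{MV} asked which Young tableaux describe the order of a table of sums. Let $x\in\R^m$ and $y\in\R^n$ have strictly increasing coordinates, and suppose that the entries $x_i+y_j$ of the \emph{outer sum} $x\circ y$ are distinct. Replacing each entry by its rank gives an $m\times n$ standard Young tableau $\T(x\circ y)$, as in Figure~\ref{fig:example}. The tableaux obtained in this way are called \emph{realizable}, and $\rSYT(m,n)$ denotes the set of them. They also occur in Fredman's work on sorting $X+Y$ \cite{Fredman} and in Klyachko's work on quantum marginals \cite{Klyachko}.

\begin{figure}[ht]
\[
\begin{array}{c|cccc}
+&0&2&8&13\\ \hline
0&0&2&8&13\\
3&3&5&11&16\\
7&7&9&15&20
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{|c|c|c|c|}
\hline 1&2&6&9\\
\hline 3&4&8&11\\
\hline 5&7&10&12\\ \hline
\end{array}
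\]
\caption{An outer sum and its tableau. No other arrangement of $1,\dots,12$ has row sums $(18,26,34)$ and column sums $(9,13,24,32)$.}\label{fig:example}
\end{figure}

Our purpose is to give a simpler proof of the following theorem of Araujo, Black, Burcroff, Gao, Krueger, and McDonough.

\begin{theorem}[{\cite[Theorem 1.1]{ABBGKM}}]\label{thm:rect}
If $m,n\ge 3$, then
\[
|\rSYT(m-1,n)|\left(\binom n2+1\right)\le|\rSYT(m,n)|\le\left(\frac{(m^2-m+1)e^2}{2}\right)^{m+n}n\left(\frac nm\right)^m.
\]
Consequently $|\rSYT(n,n)|=n^{4n+o(n)}$.
\end{theorem}

The substantial half is the upper bound. The proof in \cite{ABBGKM}, which refines Fredman's, identifies tableaux with regions of a hyperplane arrangement. It applies the general bound on the number of regions, divides by the order of a symmetry group, and estimates the resulting sum of binomial coefficients. We replace these steps by recording the row and column sums of the tableau. For a square tableau the whole argument is as follows. A realizable $T=\T(x\circ y)$ is the unique arrangement of $1,\dots,n^2$ that maximizes $\sum T_{ij}(x_i+y_j)$, and this quantity depends on $T$ only through its row and column sums. The row sums form an increasing sequence in $\{1,\dots,n^3\}$, and so do the column sums. Hence
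\[
|\rSYT(n,n)|\le\binom{n^3}{n}^2\le e^{2n}n^{4n}.
\]
The same count for rectangles gives a bound that implies the one in Theorem~\ref{thm:rect}. The lower bound already has a proof of a few lines in \cite{ABBGKM}, which we reproduce for completeness.

The uniqueness statement behind this argument is known in discrete tomography. It is a case of Vallejo's theorem on additive matrices (see \cite[Theorem 3.11]{Vallejo}), which builds on work of Fishburn, Lagarias, Reeds, and Shepp \cite{FLRS}. It is also implicit in the description of realizable tableaux as vertices of sweep polytopes \cite{BS,CL,PP}. Encoding an object by the integer vector that it makes extremal goes back at least to Chow's work on threshold functions \cite{Chow}, and was recently used to count coherent matching fields \cite{ACGG}. Our contribution is to observe that this encoding gives the sharp count of realizable tableaux, which we have not found in the literature.

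The second enumeration in \cite{ABBGKM} concerns tableaux of staircase shape. These correspond to sorting networks under the Edelman--Greene bijection \cite{EG}, and are called realizable when the network comes from a planar point set in the sense of \cite{AGH}.

\begin{theorem}[{\cite[Theorem 1.3]{ABBGKM}}]\label{thm:stair}
There are $n^{5n+o(n)}$ realizable standard Young tableaux of shape $(n,n-1,\dots,1)$.
\end{theorem}

The original proof follows Goodman and Pollack \cite{GP}, and its upper bound rests on Warren's theorem on sign patterns \cite{Warren}. We use the fact that each variable occurs in few of the relevant polynomials, which allows a short direct count. For the lower bound we add one point at a time, as in \cite{ABBGKM,GP}, but replace an inductive count of regions by the crossings of two families of lines.

Section~\ref{sec:rect} proves Theorem~\ref{thm:rect} and uses no outside results. Section~\ref{sec:stair}, which is independent of it, proves Theorem~\ref{thm:stair}. Section~\ref{sec:further} lists two questions.

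\section{Rectangular Tableaux}\label{sec:rect}

We first show that row and column sums identify a realizable tableau, and then count the possible sums. The lower bound comes last.

\subsection{Row and column sums}

A \emph{filling} is an $m\times n$ matrix $S$ containing each of $1,\dots,mn$ once. Write $r_i(S)$ and $c_j(S)$ for its row and column sums.

\begin{lem}\label{lem:unique}
No other filling has the same row and column sums as a realizable tableau.
\end{lem}

\begin{proof}
Let $T=\T(x\circ y)$, and give each filling $S$ the weight
\[
\sum_{i,j}S_{ij}(x_i+y_j)=\sum_i r_i(S)\,x_i+\sum_j c_j(S)\,y_j.
\]
If $S\ne T$, then some two cells are ordered oppositely by $S$ and by $x\circ y$, and exchanging their entries in $S$ strictly increases the weight. Thus $T$ is the only filling of maximum weight. By the displayed identity, fillings with the same row and column sums have the same weight.
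\end{proof}

\begin{example}
The tableau with rows $(1,2,6)$, $(3,4,7)$, $(5,8,9)$ has row sums and column sums both equal to $(9,14,22)$. It shares these with its transpose, so it is not realizable.
\end{example}

\subsection{An upper bound via stars and bars}

Put $a=m^2-m+1$ and $b=n^2-n+1$.

\begin{lem}\label{lem:count}
For $m,n\ge2$,
\[
|\rSYT(m,n)|\le\binom{a(n-1)}{n-1}\binom{b(m-1)}{m-1}\le(ea)^{n-1}(eb)^{m-1}.
\]
\end{lem}

\begin{proof}
Let $c_1,\dots,c_n$ be the column sums of an $m\times n$ standard Young tableau. Their total is fixed, so they are determined by the $n-1$ integers $g_j=c_{j+1}-c_j-m$. These are nonnegative because rows increase. The $m$ largest entries sum to $m^2(n-1)$ more than the $m$ smallest, so
\[
g_1+\dots+g_{n-1}=c_n-c_1-m(n-1)\le(a-1)(n-1).
\]
By stars and bars, there are at most $\binom{a(n-1)}{n-1}$ possibilities for the column sums. Transposing gives at most $\binom{b(m-1)}{m-1}$ for the row sums. Now apply Lemma~\ref{lem:unique} and the inequality $\binom Nk\le(eN/k)^k$.
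\end{proof}

It remains only to check that this bound is smaller than the stated one.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rect}]
For $t>0$, the inequality $e^u\ge eu$ gives $(e/2)^{t+1}\ge\frac{e^2}{2}\ln(e/2)\,t>t$. Let $k=m-1$ and take $t=n/k$ to obtain $(n/k)^k\le(e/2)^{m+n-1}$. Since $km\le a$, we also have $b\le n^2\le\frac nk\cdot\frac{an}{m}$. Lemma~\ref{lem:count} therefore yields
\[
|\rSYT(m,n)|\le(ea)^{m+n-2}\left(\frac e2\right)^{m+n-1}\left(\frac nm\right)^{m-1}
=\frac{2m}{e^3a^2n^2}\cdot\left(\frac{ae^2}{2}\right)^{m+n}n\left(\frac nm\right)^m.
\]
The first factor on the right is less than $1$, because $m\le a$.
\end{proof}

\subsection{Adding a row and a lower bound}

The following argument is the one in \cite{ABBGKM}. It works for all $m\ge2$ and $n\ge1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rect}]
Let $T\in\rSYT(m-1,n)$. Its realizations $(x,y)$ form an open set, so we may choose one in which the differences $y_\ell-y_j$ with $j<\ell$ are distinct. They cut $(0,\infty)$ into $\binom n2+1$ intervals. In each interval choose a $t$ such that appending $x_m=x_{m-1}+t$ creates no ties in the outer sum. The resulting tableau determines $T$. It also determines the interval, since its $(m,j)$ entry is less than its $(m-1,\ell)$ entry exactly when $t<y_\ell-y_j$. This proves the first inequality.

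For squares, add a column and then a row to pass from size $k-1$ to size $k$. Using $\binom k2+1\ge k^2/4$ and Lemma~\ref{lem:count}, we get
\[
\frac{(n!)^2\,((n-1)!)^2}{16^{n-1}}\le|\rSYT(n,n)|\le(en^2)^{2n-2}.
\]
Both sides are $n^{4n+O(n/\log n)}$.
\end{proof}

\section{Staircase Tableaux}\label{sec:stair}

A \emph{sorting network} on $n$ wires is a sequence of adjacent swaps that reverses the list $1,\dots,n$ and exchanges each pair exactly once. It is specified by the order in which the pairs are exchanged. The Edelman--Greene bijection \cite{EG} matches networks on $n+1$ wires with standard Young tableaux of shape $(n,n-1,\dots,1)$.

\begin{definition}
A sequence of $n$ points $p_i=(x_i,y_i)$ is \emph{generic} if the $x_i$ are distinct and the $\binom n2$ slopes $s_{ij}$ of the lines $p_ip_j$ are distinct. Its \emph{type} consists of the order of the $x_i$ together with the order of the $s_{ij}$. Let $L_n$ be the number of types.
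\end{definition}

Take a generic sequence with $x_1<\dots<x_n$, and order its points by their inner product with $(\cos\theta,\sin\theta)$. As $\theta$ runs from $0$ to $\pi$, this order passes through a sorting network. Such networks, and the corresponding tableaux, are called \emph{realizable}. The points $p_i$ and $p_j$ are exchanged when $s_{ij}=-\cot\theta$, so the pairs are exchanged in order of increasing slope. Realizable networks therefore correspond to types with $x_1<\dots<x_n$. Every type arises from exactly one of these by a unique relabeling, so
\begin{equation}\label{eq:types}
\#\{\text{realizable tableaux of shape }(n-1,\dots,1)\}=L_n/n!.
\end{equation}

We bound $L_n$ from above by counting critical points, a method that goes back to Milnor \cite{Milnor}. For the logarithmic form used here see \cite{BSW,CHKS,RW}. The last step of the proof is a standard deformation argument for B\'ezout's bound; compare \cite{BPR}. Besides the implicit function theorem, we need only this consequence of Sard's theorem \cite{Sard}: if $U\subseteq\R^d$ is open and $\Psi\colon U\to\R^d$ is smooth, then there is a $w\in\R^d$ such that the Jacobian $D\Psi$ is invertible at every point of $\Psi^{-1}(w)$.

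\begin{lem}\label{lem:signs}
Let $f_1,\dots,f_N\in\R[z_1,\dots,z_d]$ have degree at most $2$, and suppose that each variable occurs in at most $r$ of them. Then at most $(2r+2)^d$ vectors $\sigma\in\{\pm1\}^N$ occur as the signs of $(f_1(z),\dots,f_N(z))$ for $z\in\R^d$.
\end{lem}

\begin{proof}
On the set $U$ where no $f_i$ vanishes, define $\Psi(z)=z-\sum_i\nabla f_i(z)/f_i(z)$, and choose $w$ by Sard's theorem. The continuous function
\[
h(z)=|f_1(z)\cdots f_N(z)|\,e^{-\|z-w\|^2/2}
\]
is positive on $U$, vanishes off $U$, and tends to $0$ at infinity. For each $\sigma$ that occurs, $h$ therefore attains a maximum on the open set where the signs are $\sigma$, say at $z^\sigma$. Since $\nabla\log h=w-\Psi$, we have $\Psi(z^\sigma)=w$.

Let $F_j$ be the product of those $f_i$ in which $z_j$ occurs, and put $K=2r+2$. Then $G_j=F_j\cdot(\Psi_j-w_j)$ is a polynomial of degree less than $K$. At each $z^\sigma$, the map $G=(G_1,\dots,G_d)$ vanishes and has the invertible Jacobian $\operatorname{diag}(F_1,\dots,F_d)\,D\Psi$.

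By the implicit function theorem, for small $\varepsilon>0$ the system
\[
\varepsilon z_j^K=G_j(z)\qquad(j=1,\dots,d)
\]
has a set $Z$ of distinct solutions, one near each $z^\sigma$. Substituting $G_j/\varepsilon$ for $z_j^K$ lowers the total degree of a monomial, so every polynomial agrees on $Z$ with one of degree less than $K$ in each variable. Every real function on the finite set $Z$ is given by a polynomial. Comparing dimensions gives $|Z|\le K^d$.
\end{proof}

\begin{lem}\label{lem:upper}
For $n\ge2$, we have $L_n\le n^{6n}$.
\end{lem}

\begin{proof}
The type of a generic sequence is determined by the nonzero signs of the polynomials $x_j-x_i$, one for each pair $\{i,j\}$, and
\[
(x_j-x_i)(y_\ell-y_k)-(x_\ell-x_k)(y_j-y_i),
\]
one for each choice of two distinct pairs $\{i,j\}$ and $\{k,\ell\}$. An index lies in $n-1$ pairs, and each pair is used in $\binom n2$ of these polynomials. Apply Lemma~\ref{lem:signs} with $d=2n$ and $r=(n-1)\binom n2$, noting that $2r+2\le n^3$.
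\end{proof}

For the lower bound we use some of the auxiliary lines introduced in \cite{ABBGKM}.

\begin{lem}\label{lem:lower}
For $n\ge6$, we have $L_{n+1}\ge ML_n$, where $M=\binom{\lfloor n/2\rfloor}{3}\binom{\lceil n/2\rceil}{3}\ge(n/9)^6$.
\end{lem}

\begin{proof}
Fix a type and a generic sequence $p_1,\dots,p_n$ of that type. For $i<j<k$, let $\lambda_{ijk}$ be the line through $p_i$ with slope $s_{jk}$. Because the slopes are distinct, these lines are distinct. Color $\lambda_{ijk}$ red if all three indices are at most $n/2$, and blue if all three exceed $n/2$. There are $M$ pairs consisting of a red line and a blue line, and no such pair is parallel.

Translate the points $p_i$ with $i>n/2$ by a small vector $v$. This preserves the type, fixes the red lines, and translates the blue lines by $v$. A point common to two lines of one color and a line of the other color can occur only when $v$ lies on one of finitely many lines. Choose $v$ off these, so that the $M$ red--blue crossings are distinct. No colored line is vertical, so each crossing is the unique leftmost point of the closure of some region cut out by the colored lines. There are thus at least $M$ regions.

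In each region choose a point $p_{n+1}$ that keeps the sequence generic, which only requires avoiding finitely many lines. The new type determines the old one. It also determines the region, since $p_{n+1}$ lies above $\lambda_{ijk}$ exactly when $(x_{n+1}-x_i)(s_{i,n+1}-s_{jk})>0$. Hence $L_{n+1}\ge ML_n$. Finally, $M\ge(n/9)^6$ follows from $\binom q3\ge(q/3)^3$ for $q\ge3$ and $\lfloor n/2\rfloor\ge n/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\prod_{k=6}^{n-1}(k/9)^6\le L_n\le n^{6n}$ for $n\ge 7$, so $L_n=n^{6n+O(n/\log n)}$. By \eqref{eq:types}, the number of realizable tableaux of shape $(n,n-1,\dots,1)$ is
\[
L_{n+1}/(n+1)!=n^{5n+O(n/\log n)}.\qedhere
\]
\end{proof}

\section{Further Directions}\label{sec:further}

Fix $m$, and recall that $a=m^2-m+1$. The second binomial coefficient in Lemma~\ref{lem:count} is polynomial in $n$, so
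\[
\limsup_{n\to\infty}|\rSYT(m,n)|^{1/n}\le\frac{a^a}{(a-1)^{a-1}}.
\]
For $m=3$ this is about $17.7$, whereas Theorem~\ref{thm:rect} gives about $25.9$. The method is not exact: for $m=2$ it gives $27/4$, while the count is the Catalan number \cite{MV}, which has growth rate $4$.

\begin{op}
For fixed $m\ge3$, determine the exponential growth rate of the number of column sum vectors of tableaux in $\rSYT(m,n)$. By Lemma~\ref{lem:unique}, this is also the growth rate of $|\rSYT(m,n)|$, which was left open in \cite{ABBGKM}.
\end{op}

Our treatment of staircase tableaux still uses calculus, because comparisons of slopes are not linear in the coordinates.

\begin{op}
Is there a combinatorial statistic, analogous to the row and column sums, that determines a realizable sorting network on $n$ wires and takes only $n^{5n+o(n)}$ values on all sorting networks?
\end{op}

\begin{thebibliography}{99}

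\bibitem{ACGG} X. Allamigeon, Y. Chen, S. Gaubert, and X. Goaoc, \emph{The number of tropical order types and coherent matching fields}, arXiv:2610.40622.

\bibitem{AGH} O. Angel, V. Gorin, and A. E. Holroyd, \emph{A pattern theorem for random sorting networks}, Electron. J. Probab. \textbf{17} (2012), no. 99.

\bibitem{ABBGKM} I. Araujo, A. E. Black, A. Burcroff, Y. Gao, R. A. Krueger, and A. McDonough, \emph{Realizable standard Young tableaux}, arXiv:2302.09194.

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{BS} A. E. Black and R. Sanyal, \emph{Underlying flag polymatroids}, arXiv:2207.12221.

\bibitem{BSW} P. Breiding, B. Sturmfels, and K. Wang, \emph{Computing arrangements of hypersurfaces}, arXiv:2409.09622.

\bibitem{CL} F. Castillo and J.-P. Labb\'e, \emph{Lineup polytopes of product of simplices}, arXiv:2306.00082.

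\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan, and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. \textbf{128} (2006), 671--697.

\bibitem{Chow} C. K. Chow, \emph{On the characterization of threshold functions}, Proc. 2nd Annual Symposium on Switching Circuit Theory and Logical Design, 1961, 34--38.

\bibitem{EG} P. Edelman and C. Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem{FLRS} P. C. Fishburn, J. C. Lagarias, J. A. Reeds, and L. A. Shepp, \emph{Sets uniquely determined by projections on axes II. Discrete case}, Discrete Math. \textbf{91} (1991), 149--159.

\bibitem{Fredman} M. L. Fredman, \emph{How good is the information theory bound in sorting?}, Theoret. Comput. Sci. \textbf{1} (1976), 355--361.

\bibitem{GP} J. E. Goodman and R. Pollack, \emph{Upper bounds for configurations and polytopes in $\R^d$}, Discrete Comput. Geom. \textbf{1} (1986), 219--227.

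\bibitem{Klyachko} A. Klyachko, \emph{Quantum marginal problem and representations of the symmetric group}, arXiv:quant-ph/0409113.

\bibitem{MV} C. Mallows and R. J. Vanderbei, \emph{Which Young tableaux can represent an outer sum?}, J. Integer Seq. \textbf{18} (2015), Article 15.9.1.

\bibitem{Milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{PP} A. Padrol and E. Philippe, \emph{Sweeps, polytopes, oriented matroids, and allowable graphs of permutations}, arXiv:2102.06134.

\bibitem{RW} B. Reinke and K. Wang, \emph{Hypersurface arrangements with generic hypersurfaces added}, arXiv:2412.20869.

\bibitem{Sard} A. Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem{Vallejo} E. Vallejo, \emph{Stability of Kronecker coefficients via discrete tomography}, arXiv:1408.6219.

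\bibitem{Warren} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\end{thebibliography}

\end{document}
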